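\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\Leb}{Leb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vare}{\varepsilon}
\newcommand{\rbf}{\mathbf{r}}
\newcommand{\sbf}{\mathbf{s}}
\newcommand{\diff}{\,\mathrm{d}}

\title[A projection theorem with expansion]{A Short Proof of a Projection Theorem with Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lin and Ohm on projections with expansion from $\R^3$ to $\R^2$. The only geometric tools are Taylor's formula and Lagrange interpolation for quadratic polynomials.

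The proof also improves the saving in the theorem from $e^{-t/10}$ to $e^{-\alpha t/3}$, where $\alpha$ is the dimension of the projected set.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec: introduction}
A restricted projection theorem says that a typical member of a small family of linear maps preserves dimension. Finitary statements of this kind are now a standard tool in the study of unipotent flows, see e.g.~\cite{LM, LMWY}.

The starting point is the theorem of Marstrand and Mattila~\cite{Mar54, Mat}. For a compact set $K\subset\R^3$, it gives
\begin{equation}\label{eq: Marstrand}
\dim {\rm p}_V(K)=\min(\dim V,\dim K)
\end{equation}
for almost every line and almost every plane $V$ through the origin. Here ${\rm p}_V$ is the orthogonal projection onto $V$, and $\dim$ is Hausdorff dimension.

F\"assler and Orponen~\cite{FaOr} conjectured that~\eqref{eq: Marstrand} remains true almost everywhere along suitably curved one parameter families of subspaces. For lines, this was proved by K\"aenm\"aki, Orponen, and Venieri~\cite{KOV} in a model case and by Pramanik, Yang, and Zahl~\cite{PYZ} in general, building on Wolff's work on circles~\cite{Wolff}. For planes, Orponen and Venieri~\cite{OV} treated the model case when $\dim K\leq 3/2$. The general case is due to Gan, Guo, Guth, Harris, Maldague, and Wang~\cite{GGGHMW}, who used decoupling. See also~\cite{KWZ} for a different approach, and~\cite{GGW} for higher dimensions.

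\smallskip

With applications to dynamics in mind, Lin and Ohm~\cite{LO} considered projections to planes in which one coordinate is expanded. For $t\geq0$ and $r\in[0,1]$, these are the maps
\begin{equation}\label{eq: def pi}
\pi_{t,r}(x,y,z)=\Bigl(e^t(x+ry+\tfrac{r^2}{2}z),\ y+rz\Bigr).
\end{equation}
They showed that the expansion improves the bound on the mass of a typical fiber by a factor which is exponentially small in $t$. Our purpose is to give a simple proof of their result, in the following stronger form. The notation is explained in Subsection~\ref{subsec: notation}.

\begin{thm}\label{thm: main}
Let $0<\alpha\leq 3/2$, $0<\delta_0\leq1$, and $C_0\geq1$. Suppose that the uniform probability measure $\mu$ on a finite set $F\subset B(0,1)\subset\R^3$ satisfies
\begin{equation}\label{eq: Frostman}
\mu(B(w,\rho))\leq C_0\rho^\alpha\qquad\text{whenever $w\in\R^3$ and $\rho\geq\delta_0$.}
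\end{equation}

Given $\vare>0$, $t\geq0$, and $e^t\delta_0\leq\delta\leq1$, there is a set $\mathcal E\subset[0,1]$ of measure $|\mathcal E|\ll_\vare\delta^{\vare/40}$ with the following property.

For each $r\in[0,1]\setminus\mathcal E$, there is a set $F_r\subset F$ with $\mu(F\setminus F_r)\leq\delta^{\vare/40}$ such that every $w\in F_r$ satisfies
\begin{equation}\label{eq: conclusion}
\mu\Bigl(\{w'\in F:\|\pi_{t,r}(w')-\pi_{t,r}(w)\|\leq\delta\}\Bigr)\leq C_0e^{-\alpha t/3}\delta^{\alpha-\vare}.
\end{equation}
\end{thm}

\begin{remark}
In~\cite[Thm.~1.1]{LO} it is assumed that $1\leq\alpha\leq3/2$ and $\vare<\alpha/100$, and the bound obtained is $\ll_\vare C_0e^{-t/10}\delta^{\alpha-\sqrt\vare}$. The exceptional sets there have measure $\ll_\vare\delta^{c\vare}$ for an absolute $c>0$. Since $\alpha/3>1/10$ and $\vare<\sqrt\vare$ in this range, Theorem~\ref{thm: main} contains that result in full.

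Lin and Ohm also deduce from~\cite{GGW} a separate, more localized estimate for irreducible representations of ${\rm SL}_2(\R)$, see~\cite[Thm.~1.3]{LO}. We neither use nor reprove it.
\end{remark}

Let us describe what we borrow and what we change. A point of $\R^3$ may be viewed as a parabola, and two points with nearby images under $\pi_{t,r}$ give parabolas which are almost tangent at $r$. As in~\cite{OV} and~\cite{LO}, we count in two ways the quadruples $(w,w_1,w_2,w_3)$ in which $w$ is almost tangent to $w_1,w_2,w_3$ at separated points $r_1,r_2,r_3$, and the distances $\|w-w_j\|$ have a common dyadic size $b$. This way of counting tangencies goes back to Kolasa and Wolff~\cite{KW}, and its combinatorial model is~\cite{KST}.

In the earlier proofs, the $r_j$ are eliminated and $w$ is located by a version of Marstrand's three circles lemma~\cite{Mar87}. The version in~\cite{LO} rests on a quantitative inverse function theorem and an analogue of the theorem of Apollonius. The elimination creates an error of order $\delta^2/b$, which is larger than the desired accuracy $e^{-t}\delta$ when $b<e^t\delta$. Lin and Ohm handle these short distances with the projection theorem of~\cite{KOV, PYZ} when $t$ is large, and they adapt~\cite{OV} separately when $t$ is small.

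We keep $(r_1,r_2,r_3)$ as a variable of integration instead. When it is fixed, interpolation locates $w$ to the desired accuracy, whatever the value of $b$. It remains to see that few triples $(r_1,r_2,r_3)$ can occur, and this follows from the same interpolation formula and a Taylor expansion. These two observations form Lemma~\ref{lem: interpolation}, our substitute for the three circles lemma. They apply to all $b$ and all $t$ at once, and none of the results quoted above is used in the proof.

\subsection{Constants and notation}\label{subsec: notation}
Norms are Euclidean, $B(w,\rho)$ is a closed ball, and $|\mathsf E|$ is the Lebesgue measure of a set $\mathsf E$. We write $X\ll Y$ or $X=O(Y)$ if $X$ is at most an absolute constant times $Y$. In $X\ll_\vare Y$ the constant may depend on $\vare$, and on nothing else.

\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}
Fix $F$, $t$, and $\delta$ as in the theorem. Let $\nu=\mu\times\Leb$ be the product probability measure on $F\times[0,1]$, and put
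\[
M=C_0e^{-\alpha t/3}\delta^\alpha.
\]

We identify $v=(x,y,z)\in\R^3$ with the polynomial $v(r)=x+ry+\frac{r^2}{2}z$, and denote derivatives by dots. Thus $\pi_{t,r}(v)=(e^tv(r),\dot v(r))$ and $\ddot v=z$. For $b\geq\delta$, $r\in[0,1]$, and $w\in F$, define
\begin{align*}
\mathsf P_b(r)&=\{v\in\R^3: |v(r)|\leq e^{-t}\delta,\ \ |\dot v(r)|\leq\delta,\ \ b\leq\delta+|\ddot v|\leq 2b\},\\
m_b(w,r)&=\mu(\{w'\in F: w-w'\in\mathsf P_b(r)\}).
\end{align*}

The theorem reduces to the following estimate for a single value of $b$.

\begin{lemma}\label{lem: main}
For all $b\geq\delta$ and $\lambda>0$, we have
\[
\nu(\{(w,r): m_b(w,r)>\lambda M\})\ll \lambda^{-1/16}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm: main}, assuming Lemma~\ref{lem: main}]
Let $b$ run over those of the numbers $\delta,2\delta,4\delta,\ldots$ which are at most $3$. There are $L\leq1+\log_2(3/\delta)$ of them. If $w,w'\in F$ and $\|\pi_{t,r}(w-w')\|\leq\delta$, then $w-w'\in\mathsf P_b(r)$ for one of these $b$. Hence the left side of~\eqref{eq: conclusion} is at most $\sum_b m_b(w,r)$.

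Let $F_r$ be the set of $w\in F$ which satisfy~\eqref{eq: conclusion}. If $w\in F\setminus F_r$, then $m_b(w,r)>L^{-1}\delta^{-\vare}M$ for some $b$. Lemma~\ref{lem: main} therefore gives
\[
\int_0^1\mu(F\setminus F_r)\diff r\ll L\cdot(L\delta^{\vare})^{1/16}\ll_\vare\delta^{\vare/20}.
\]
By Markov's inequality, the set $\mathcal E=\{r:\mu(F\setminus F_r)>\delta^{\vare/40}\}$ has measure $\ll_\vare\delta^{\vare/40}$.
\end{proof}

We turn to Lemma~\ref{lem: main}. Expanding $v\in\mathsf P_b(r)$ and $\dot v$ about $r$, and using $b-\delta\leq|\ddot v|\leq2b$, we find that for all $s\in[0,1]$
\begin{equation}\label{eq: Taylor}
|v(s)|\leq2\delta+b|s-r|^2\qquad\text{and}\qquad|\dot v(s)|\geq b|s-r|-2\delta.
\end{equation}
The same expansions bound the coordinates $v(0)$, $\dot v(0)$, $\ddot v$ of $v$ by $3b$, $2b$, $2b$ in absolute value, so
\begin{equation}\label{eq: size}
\mathsf P_b(r)\subset B(0,5b).
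\end{equation}
For $0<\kappa\leq1$, consider the set of separated triples
\[
\Delta_\kappa=\{\rbf=(r_1,r_2,r_3)\in[0,1]^3:|r_i-r_j|\geq\kappa\text{ for $i\neq j$}\}.
\]
Its complement in $[0,1]^3$ has measure at most $6\kappa$.

\begin{lemma}\label{lem: interpolation}
Let $b\geq\delta$, $0<\kappa\leq1$, and $w_1,w_2,w_3\in\R^3$. For $\rbf\in\Delta_\kappa$, put
\[
\Omega(\rbf)=\{w\in\R^3: w-w_j\in\mathsf P_b(r_j)\text{ for $j=1,2,3$}\}.
\]
\begin{enumerate}
\item Each $\Omega(\rbf)$ has diameter $O(\kappa^{-2}e^{-t}\delta)$.
\item The set $\mathsf R=\{\rbf\in\Delta_\kappa:\Omega(\rbf)\neq\emptyset\}$ can be covered by $O(\kappa^{-6})$ cubes of side $O(\kappa^{-2}\delta/b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in\R^3$ and $\rbf\in\Delta_\kappa$, Lagrange's formula $h(s)=\sum_jh(r_j)\prod_{i\neq j}\frac{s-r_i}{r_j-r_i}$ shows that
\begin{equation}\label{eq: Lagrange}
\|h\|\ll\kappa^{-2}\max_j|h(r_j)|.
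\end{equation}
If $h$ is the difference of two points of $\Omega(\rbf)$, then $|h(r_j)|\leq2e^{-t}\delta$ for each $j$. This proves~(1).

For~(2), let $\rbf,\sbf\in\mathsf R$ and $d=\max_j|r_j-s_j|$. Pick $w\in\Omega(\rbf)$ and $w'\in\Omega(\sbf)$, and let $h=w'-w$. For each $j$, write $h=(w'-w_j)-(w-w_j)$. The first term lies in $\mathsf P_b(s_j)$, so~\eqref{eq: Taylor} controls it at $r_j$. The second lies in $\mathsf P_b(r_j)$, so its value and its derivative at $r_j$ are at most $\delta$ in absolute value. Hence
\[
|h(r_j)|\leq3\delta+bd^2\qquad\text{and}\qquad|\dot h(r_j)|\geq b|r_j-s_j|-3\delta.
\]
Since $|\dot h(r_j)|\leq2\|h\|$, these bounds and~\eqref{eq: Lagrange} give
\[
bd\leq3\delta+2\|h\|\leq A\kappa^{-2}(\delta+bd^2)
\]
with an absolute constant $A\geq1$. If $d\leq\kappa^2/(2A)$, then $A\kappa^{-2}bd^2\leq bd/2$, and it follows that $d\leq2A\kappa^{-2}\delta/b$.

Now cover $[0,1]^3$ by $O(\kappa^{-6})$ axis-parallel cubes of side $\kappa^2/(2A)$. We have shown that the part of $\mathsf R$ in any one of them lies in a cube of side $2A\kappa^{-2}\delta/b$.
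\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: main}]
We may assume $\lambda\geq1$. Let $\kappa=\lambda^{-3/16}$, and consider
\[
I=\int_F\int_{\Delta_\kappa}m_b(w,r_1)\,m_b(w,r_2)\,m_b(w,r_3)\diff\rbf\diff\mu(w).
\]
By Fubini's theorem,
\[
I=\int_{F^3}\int_{\Delta_\kappa}\mu(\Omega(\rbf))\diff\rbf\diff\mu^3(w_1,w_2,w_3),
\]
where $\Omega(\rbf)$ is the set associated with $w_1,w_2,w_3$ in Lemma~\ref{lem: interpolation}.

Since $b\geq e^{-t}\delta\geq\delta_0$, the hypothesis~\eqref{eq: Frostman} applies at both of the scales $b$ and $\kappa^{-2}e^{-t}\delta$. By~\eqref{eq: size}, the integrand vanishes unless $w_2,w_3\in B(w_1,10b)$, and these triples have $\mu^3$-measure $\ll C_0^2b^{2\alpha}$. For each such triple, Lemma~\ref{lem: interpolation} shows that the integrand is $\ll C_0(\kappa^{-2}e^{-t}\delta)^\alpha$, and that it vanishes for $\rbf$ outside a set of measure $\ll\kappa^{-12}(\delta/b)^3$. Multiplying the three bounds, we get
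\begin{equation}\label{eq: upper bound}
\begin{aligned}
I&\ll C_0^2b^{2\alpha}\cdot C_0(\kappa^{-2}e^{-t}\delta)^\alpha\cdot\kappa^{-12}(\delta/b)^3\\
&=\kappa^{-12-2\alpha}(\delta/b)^{3-2\alpha}M^3\leq\kappa^{-15}M^3.
\end{aligned}
\end{equation}
The last step uses $b\geq\delta$ and $\alpha\leq3/2$.

Let $\mathsf E=\{(w,r):m_b(w,r)>\lambda M\}$, and let $\mathsf E_w\subset[0,1]$ be its fiber over $w\in F$. On $\mathsf E_w^3\cap\Delta_\kappa$, the integrand in the definition of $I$ exceeds $(\lambda M)^3$. Thus Jensen's inequality and~\eqref{eq: upper bound} give
\begin{align*}
\nu(\mathsf E)^3\leq\int_F|\mathsf E_w|^3\diff\mu(w)
&\leq6\kappa+\int_F|\mathsf E_w^3\cap\Delta_\kappa|\diff\mu(w)\\
&\leq6\kappa+\frac{I}{(\lambda M)^3}\ll\kappa+\lambda^{-3}\kappa^{-15}=2\lambda^{-3/16}.
\end{align*}
Taking cube roots proves the lemma, and with it Theorem~\ref{thm: main}.
\end{proof}

\end{document}
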